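\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\End}{End}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\wt}[1]{{\widetilde{#1}}}
\newcommand{\ssb}{(\sigma\overline\sigma)}

\begin{document}

\title[Self maps of nonprojective $K3$ surfaces]{Self Meromorphic Maps of
Nonprojective $K3$ Surfaces and Hyperk\"ahler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

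\begin{abstract}
We prove that a nonprojective $K3$ surface, or a nonprojective hyperk\"ahler
manifold of any dimension, has a dominant self meromorphic map of degree at
least two if and only if it is bimeromorphic to a finite quotient of a torus.
Every such map comes from an affine map of a torus. No genericity is assumed.
\end{abstract}

\maketitle

\section{Introduction}\label{SEC1}

Our aim is to determine all self maps of degree at least two of nonprojective
$K3$ surfaces and of their analogues in higher dimension.

\begin{thm}\label{THM1}
Let $X$ be a nonprojective $K3$ surface or, more generally, a nonprojective
hyperk\"ahler manifold. Then $X$ has a dominant self meromorphic map
$\phi: X\dashrightarrow X$ with $\deg\phi>1$ if and only if $X$ is
bimeromorphic to $A/G$ for a compact complex torus $A$ and a finite group $G$.
Given $\phi$, we can choose $A$ and $G$ such that $\phi$ is induced by an
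affine map $A\to A$.
\end{thm}

\begin{cor}\label{COR1}
A nonprojective $K3$ surface of Picard rank $\rho\le 15$ has no dominant self
meromorphic map of degree at least two. The same holds for a nonprojective
hyperk\"ahler manifold with $\rho\le b_2-7$.
\end{cor}

The bound $15$ is sharp, since the Kummer surface of a very general torus has
$\rho=16$.

The problem comes from the projective case; see \cite{Dd} for its history. The
main theorem of X.~Chen's paper \cite{Ch} states that a very general projective
$K3$ surface has no self rational map of degree at least two. Karzhemanov and
Konovalov \cite{KK} state this for every projective $K3$ surface of Picard rank
one, and they end by asking for an analogue for nonprojective surfaces. The very
general projective case is nevertheless posed again as a question in \cite{JS}.
We use neither statement. Theorem~\ref{THM1} answers the question of \cite{KK}
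for self maps of $K3$ surfaces. It replaces ``very general'' by the exact list
of exceptions, and it holds for every Picard rank and in every dimension.

Two classical constructions show that the theorem would be false for projective
manifolds:
\begin{itemize}
\item a projective elliptic $K3$ surface has self maps acting on the fibers by
multiplication, and its Picard rank can be as small as $2$;
\item the variety of lines on a general cubic fourfold has Voisin's self map of
degree $16$ \cite{V}, and its Picard rank can be $1$.
\end{itemize}

Two cases of Theorem~\ref{THM1} are quickly obtained from known results. If $X$
contains no divisor, it follows from the purity of the branch locus. If $X$ is a
$K3$ surface without meromorphic functions, one can contract all its curves and
apply Campana's theorem on orbifolds with $c_1=0$ \cite{Ca3}. In general, $X$ may
contain infinitely many divisors. In higher dimension our argument does not
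require that divisors can be contracted or that isotropic classes come from
Lagrangian fibrations.

The proof has three steps. We first show that all iterates of $\phi$ are
branched along one divisor $N$ whose components span a negative definite
lattice. When $X$ has an effective divisor of square zero, Hodge theory forces
$\phi$ to expand its class, and a comparison of log discrepancies then finds an
unbranched component of it. Next we take a nef and big class orthogonal to $N$
and pull back its singular Ricci-flat metric by the iterates of $\phi$. If the
curvature were nonzero, its $L^2$ norm would grow faster than the Fujiki
relations allow. Finally we prove that the resulting flat metric has finite
holonomy and that its holonomy cover is bimeromorphic to a torus.

Several of these ideas have precedents. Rational maps of projective surfaces
preserving a foliation were classified by Favre and Pereira \cite{FP}. Comparing
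the degree of an endomorphism with its action on $c_2$ is familiar from the
study of polarized endomorphisms \cite{NZ}. Singular Ricci-flat metrics were used
by Filip and Tosatti \cite{FT} to characterize Kummer automorphisms of $K3$
surfaces.

We have not been able to settle the projective case, and Theorem~\ref{THM1} does
not imply the statements of \cite{Ch} and \cite{KK}. On a projective surface the
branch curve can be ample, and then the first step above fails. The expected
answer, which we leave open, is the following.

\begin{conj}\label{CONJ1}
A projective $K3$ surface has a dominant self rational map of degree at least
two if and only if it has a genus one fibration.
\end{conj}

\medskip\noindent{\bf Conventions.}
A hyperk\"ahler manifold $X$ is a simply connected compact K\"ahler manifold of
dimension $2n\ge 2$ with $H^0(\Omega_X^2)=\BC\sigma$, where $\sigma$ is
symplectic. For $n=1$ this is a $K3$ surface. Subvarieties and Zariski open sets
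are analytic. Divisors may have rational coefficients, and $\NS(X)$ is the space
of rational $(1,1)$-classes. In Sections~\ref{SEC2}, \ref{SEC4} and \ref{SEC5},
$X$ is not projective and $\phi$ is a dominant self meromorphic map of $X$ of
degree $d>1$.

\section{Resolution of Indeterminacy and the Branch Locus}\label{SEC2}

\subsection{The Beauville--Bogomolov form}\label{SS21}

Let $q$ be the Beauville--Bogomolov form of $X$; see \cite{H1} for the following
facts. It has signature $(1,b_2-3)$ on $H^{1,1}(X,\BR)$. There are constants
$c,c'>0$ and $c''$ such that
\begin{equation}\label{E1}
q(\alpha,\beta)=c\int_X\alpha\beta\ssb^{n-1}
\end{equation}
for $(1,1)$-classes $\alpha$ and $\beta$, and such that the Fujiki relations
\begin{equation}\label{E2}
\int_X\alpha^{2n}=c'q(\alpha)^n,\qquad
\int_X c_2(X)\alpha^{2n-2}=c''q(\alpha)^{n-1}
\end{equation}
hold. The constants $c'$ and $c''$ are deformation invariants. Bimeromorphic
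hyperk\"ahler manifolds are isomorphic in codimension one and deformation
equivalent \cite{H2}, and we identify their divisors and their spaces $(H^2,q)$.
By Huybrechts' projectivity criterion, $q$ is negative semidefinite on $\NS(X)$
when $X$ is not projective.

Call a subvariety of $X$ {\it essential} if $\sigma^{n-1}$ does not restrict to
zero on it. Prime divisors are essential, and essential subvarieties have
codimension at most two. By \eqref{E1}, two distinct prime divisors satisfy
\begin{equation}\label{E3}
q(D,D')\ge 0,\text{ with $q(D,D')>0$ if $D\cap D'$ has an essential component.}
\end{equation}

\subsection{Resolution of indeterminacy}\label{SS22}

Choose a composition $f:Y\to X$ of blowups with smooth centers such that
$\varphi=\phi\circ f$ is holomorphic, and put $\phi^*=f_*\varphi^*$. We have
\begin{equation}\label{E4}
\varphi^*\sigma=\lambda f^*\sigma\quad\text{and}\quad d=|\lambda|^{2n}
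\end{equation}
for some $\lambda\in\BC$, so $|\lambda|>1$. It follows that $\phi$ is locally
biholomorphic outside its indeterminacy locus, which has codimension at least
two. Hence $\phi$ maps every prime divisor onto a prime divisor, and
$(\phi^m)^*=(\phi^*)^m$ on divisors and on $H^2(X)$. Also, the ramification
divisor of $\varphi$ is $f$-exceptional. A {\it branch divisor} of $\phi$ is a
prime divisor of $X$ of the form $\varphi(E)$, with $E$ an $f$-exceptional
divisor. The goal of this section is the following.

\begin{prop}\label{PROP1}
There is a reduced divisor $N\ne 0$ on $X$ such that
\begin{itemize}
\item the components $D_j$ of $N$ have negative definite matrix $(q(D_i,D_j))$;
\item $N$ contains the branch divisors of $\phi^m$ for all $m\ge1$;
\item $\supp\phi^*N\subset N$.
\end{itemize}
\end{prop}

Let $T=\NS(X)^\perp\subset H^2(X,\BQ)$. It is the smallest rational subspace
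whose complexification contains $\sigma$. Thus a rational linear map on $H^2(X)$
that kills $\sigma$ also kills $T$. Consequently,
\begin{equation}\label{E5}
\phi^*T\subset T,\qquad \varphi^*=f^*\phi^*\text{ on }T,\qquad
P(\phi^*)=0\text{ on }T,
\end{equation}
where $P$ is the minimal polynomial of $\lambda$ over $\BQ$.

\subsection{Isotropic divisors}\label{SS23}

Call a divisor $C$ {\it isotropic} if it is effective, nonzero and $q(C)=0$. Its
class lies in the radical $\NS(X)\cap T$ of $\NS(X)$, which has dimension at
most one. If isotropic divisors exist, we fix the class $F$ of one of them. Then
$\phi^*F=aF$ for a rational number $a>0$, and $P(a)=0$ by \eqref{E5}. Since $P$
is irreducible, $a=\lambda$. So for every isotropic divisor $C$ we have
\begin{equation}\label{E6}
\phi^*F=\lambda F,\qquad \lambda>1,\qquad \varphi^*C=f^*(\phi^*C).
\end{equation}
The last identity holds for the divisors themselves, because their difference is
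$f$-exceptional and has class zero by \eqref{E5}.

A {\it fiber} is an isotropic divisor of class $F$ whose support is minimal
among those of isotropic divisors. On an elliptic $K3$ surface these are the
usual fibers, up to a common factor.

\begin{lem}\label{LEM1}
The following hold.
\begin{enumerate}
\item A set of prime divisors which does not contain all components of any fiber
has negative definite matrix under $q$. In particular, it is finite.
\item Distinct fibers have no common component, and every isotropic divisor is a
positive combination of fibers.
\item The components of a fiber have linearly independent classes and are
orthogonal to all other prime divisors.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M=M_+-M_-$ be a divisor with $q(M)=0$, where $M_\pm$ are effective without
common components. In $0=q(M_+)+q(M_-)-2q(M_+,M_-)$ all terms are nonpositive.
So each of $M_\pm$ is zero or isotropic. This gives (1). It also gives the
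independence in (3), as a nonzero effective divisor has nonzero class.

Suppose that a fiber $C$ and an isotropic divisor $C'$ share a component. Choose
$t>0$ so that this component cancels in $M=C-tC'$. Then $M_+=0$ by minimality,
so $tC'-C$ is zero or isotropic, with smaller support than $C'$. This proves
(2), by induction on the number of components. Finally, if $D\not\subset C$,
then $q(D,C)=0$ is a sum of nonnegative terms by \eqref{E3}.
\end{proof}

\subsection{The invariant $\tau$}\label{SS24}

A {\it divisor over} $X$ is a prime divisor $E$ on a smooth K\"ahler
modification $X_1\to X$, identified with its proper transforms. Its log
discrepancy is $a(E)=1+\ord_E\sigma^n$. We say that $E$ {\it lies over} a fiber
$C$ if $\ord_EC>0$ and the pullback of $\sigma^{n-1}$ to $E$ is nonzero. The
image of $E$ in $X$ is then essential. By \eqref{E3} and Lemma~\ref{LEM1}, no
other fiber has positive order along $E$. We put
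\[
\tau(E)=\frac{a(E)}{\ord_EC}.
\]
We call $C$ {\it good} if it has a component $D_C$ such that
$\tau(E)>\tau(D_C)$ for every $E\ne D_C$ lying over $C$.

\begin{lem}\label{LEM2}
All but finitely many fibers are good.
\end{lem}

\begin{proof}
We may assume that there are infinitely many fibers. As $\Pic(X)$ injects into
$\NS(X)$, a multiple of the difference of any two fibers is the divisor of a
meromorphic function. Let $h:X\dashrightarrow B$ be the algebraic reduction,
with $B$ smooth and projective. It is a holomorphic submersion outside a proper
closed analytic subset $Z\subset X$.

Only finitely many fibers are reducible: pick one component of each and apply
Lemma~\ref{LEM1}(1). We discard these, the fibers contained in $Z$, and the
fibers containing an essential irreducible component of $Z$. These are finite in
number. Let $D$ be the support of any remaining fiber. Since $D$ is the zero
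divisor of a function on $B$ and $h$ is a submersion off $Z$, the image of $D$
is a prime divisor $Q\subset B$.

Let $\Sigma\subset D$ be an essential subvariety of codimension two in $X$. By
\eqref{E3} and Lemma~\ref{LEM1}(3), no prime divisor other than $D$ contains
$\Sigma$. Hence $\Sigma\not\subset Z$. Moreover $\Sigma$ dominates $Q$;
otherwise its image lies on a prime divisor $Q'\ne Q$, and some component of
$h^{-1}(Q')$ is a second prime divisor through $\Sigma$. Therefore $D$ is smooth
at a general point of $\Sigma$, which gives $a(E)>\ord_ED$ for every divisor $E$
over $X$ with image $\Sigma$. Thus $\tau(E)>\tau(D)$.
\end{proof}

Let $E\subset X_1$ and $E'$ be divisors over $X$. We may choose $Y$ such that
$E'\subset Y$ and $\varphi$ factors through a holomorphic map $\psi:Y\to X_1$.
We say that $E'$ {\it maps onto} $E$ if $\psi(E')=E$.

\begin{lem}\label{LEM3}
Let $C$ be a fiber and write $\phi^*C=\sum e_iC_i$, with distinct fibers $C_i$
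and $e_i>0$.
\begin{enumerate}
\item Suppose that $E'$ maps onto $E$. Then $E$ lies over $C$ if and only if $E'$
lies over some $C_i$, and in this case $\tau(E')=e_i\tau(E)$.
\item For every $i$ and every $E$ lying over $C$, some $E'$ lying over $C_i$
maps onto $E$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $r$ be the ramification index of $\psi$ along $E'$. By \eqref{E4},
$a(E')=r\,a(E)$, and $\sigma^{n-1}$ vanishes on $E'$ if and only if it vanishes
on $E$. By \eqref{E6}, $\sum e_i\ord_{E'}C_i=r\ord_EC$. This proves (1).

Let $\wt C$ be the pullback of $C$ to $X_1$. By \eqref{E6}, the divisor
$\psi_*f^*C_i$ is supported on $\wt C$ and has the class of
$(d/\lambda)\wt C$. The components of $\wt C$ have independent classes, since
this holds for the components of $C$ and for the exceptional divisors of
$X_1\to X$. Hence $\psi_*f^*C_i=(d/\lambda)\wt C$, and (2) follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PROP1}]
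We first show that every fiber $C$ is good. The divisor $(\phi^m)^*C$ has class
$\lambda^mF$. Its coefficients are among those of $C$, because $\phi^m$ is
locally biholomorphic in codimension one. So for large $m$ it contains a good
fiber $C'$ by Lemma~\ref{LEM2}, say with coefficient $e$. We apply
Lemma~\ref{LEM3} to $\phi^m$. The image $D$ of $D_{C'}$ is a component of $C$.
Any $E\ne D$ lying over $C$ is the image of some $E'\ne D_{C'}$ lying over $C'$,
and
\[
e\,\tau(E)=\tau(E')>\tau(D_{C'})=e\,\tau(D).
\]
Hence $C$ is good.

Now suppose that $E'$ maps onto $D_C$ under $\phi$. It lies over some $C_i$.
Since $D_{C_i}$ maps onto a component of $C$, we have
$\tau(D_{C_i})\ge e_i\tau(D_C)=\tau(E')$. So $E'=D_{C_i}$, which is not
exceptional. Thus $D_C$ is not a branch divisor of $\phi$, and the same argument
applies to $\phi^m$. By Lemma~\ref{LEM3}(2), we also get $\phi(D_{C_i})=D_C$ for
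all $i$. Every fiber $C'$ occurs in $\phi^*C$ for some $C$, because
$\phi(D_{C'})$ is a component of the isotropic divisor $\varphi_*f^*C'$.

Let $N$ be the sum of all prime divisors of $X$ other than the $D_C$. If there
are no fibers, this is the sum of all prime divisors. By Lemma~\ref{LEM1}(1) the
sum is finite and has the first property, and we have just checked the other
two. If $N=0$, the finite part of the Stein factorization of $\varphi$ is
\'etale by purity. This is impossible, as $X$ is simply connected and $d>1$.
\end{proof}

\section{A local result}\label{SEC3}

The next lemma is needed only in \ref{SS51}. When $N$ can be contracted, it
follows from the structure of symplectic resolutions in codimension two; see
\cite{W}. We argue directly with chains of characteristic curves, in the manner
of \cite{HO}.

\begin{lem}\label{LEM4}
Let $N=\sum D_j$ be a reduced divisor on a hyperk\"ahler manifold $X$ such that
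$(q(D_i,D_j))$ is negative definite. Then a small loop around any $D_j$ has
finite order in $\pi_1(X\setminus N)$.
\end{lem}

\begin{proof}
Let $\nu:\bigsqcup\wt D_j\to X$ be a K\"ahler resolution of the normalization of
$N$. Each $D_j$ is uniruled \cite[Prop.~4.7]{Bo}. Let $r:\wt D_j\to M_j$ be its
rational quotient \cite{Ca1}, where the models are chosen so that $r$ is
holomorphic and $M_j$ is smooth. A free rational curve on $\wt D_j$ is tangent to
the kernel of $\nu^*\sigma$, which has generic rank one. So a general fiber
$\ell$ of $r$ is a $\PP^1$. We call it a {\it ruling}.

The form $\nu^*\sigma^{n-1}$ is the pullback of a nonzero top degree form on a
Zariski open subset of $M_j$. That form is square integrable by Fubini's theorem,
so it is holomorphic on $M_j$. This has two consequences:
\begin{itemize}
\item[(a)] a hypersurface of $\wt D_j$ dominates $M_j$ if and only if its image
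in $X$ is essential;
\item[(b)] for a ruling $\ell$ of $\wt D_j$ and a $(1,1)$-class $\alpha$, we have
$\alpha\cdot\ell=c_jq(\alpha,D_j)$ with a constant $c_j>0$, by \eqref{E1}.
\end{itemize}
By (a), a general ruling meets $\nu^{-1}(\Sing N)$ only over general points of
essential components of $\Sing N$, and it does so transversely. Conversely, every
point over a general point of such a component lies on a general ruling.
Therefore, if we start with a very general ruling and pass repeatedly to rulings
whose images meet it, all rulings that we reach are general.

Let $\Delta_j$ be the conductor of $D_j$. Adjunction and (b) give
$-2+\Delta_j\cdot\ell=D_j\cdot\ell<0$. A singular branch of a plane curve has
conductor of order at least two. Taking transverse slices, we conclude that
$\nu$ is an immersion along $\ell$. Its normal line bundle is $K_{\wt D_j}$,
which has degree $-2$ on $\ell$.

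Let $\Gamma$ be the connected graph whose vertices are the rulings reached from
a very general one. Whenever distinct points $y\in\ell$ and $y'\in\ell'$ have the
same image in $X$, we join $\ell$ and $\ell'$ by $\mu$ edges, where $\mu$ is the
intersection multiplicity of the corresponding two smooth branches of $N$. The
case $\ell=\ell'$ is allowed. By negative definiteness and \eqref{E3}, there are
$x_j>0$ with $q(\sum x_jD_j,D_i)<0$ for all $i$. Put $x(\ell)=x_j$ for
$\ell\subset\wt D_j$. Then (b) gives
\[
0>\Big(\sum x_jD_j\Big)\cdot\ell=-2x(\ell)+\sum_{\ell'}x(\ell'),
\]
where $\ell'$ runs over the neighbors of $\ell$ with multiplicity. As there are
only finitely many $j$, there is an $\varepsilon>0$ with
$\sum_{\ell'}x(\ell')\le(2-\varepsilon)x(\ell)$ for all $\ell$. So every finite
subgraph of $\Gamma$ has spectral radius at most $2-\varepsilon$. Thus every
finite connected subgraph is a Dynkin diagram of type $A$, $D$ or $E$ of bounded
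size, and $\Gamma$ itself is such a diagram.

In particular, $\Gamma$ has no loops, multiple edges or triangles. The images of
its vertices form a tree $R\subset X$ of smooth rational curves, along which $N$
has normal crossings. At a node of $R$ there are coordinates
$(u,v,w)\in\BC\times\BC\times\BC^{2n-2}$ with $N=\{uv=0\}$ and $R=\{uv=w=0\}$.
Along each component of $R$, take small disks normal to the branch of $N$
containing it, chosen inside $\{w=0\}$ near the nodes. They define a continuous
map from the plumbing $\Pi$ of disk bundles of degree $-2$ according to $\Gamma$
into $X$, which sends $\Pi\setminus R$ into $X\setminus N$. The group
$\pi_1(\Pi\setminus R)$ is the local fundamental group of a rational double point
\cite{M}, so it is finite. Its image contains a small loop around the component
$D_j$ with which we started.
\end{proof}

\section{The pullback of a Ricci-flat metric}\label{SEC4}

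\subsection{Nef classes orthogonal to $N$}\label{SS41}

Let $N=\sum D_j$ be as in Proposition~\ref{PROP1} and let $\kappa_0$ be a
K\"ahler class. The {\it positive cone} is the component of
$\{q>0\}\subset H^{1,1}(X,\BR)$ containing $\kappa_0$. Let
\[
\kappa=\kappa_0+\sum x_jD_j
\]
be the projection of $\kappa_0$ to the orthogonal complement of the $D_j$. Since
$q(\kappa_0,D)>0$ for all prime divisors $D$, negative definiteness and
\eqref{E3} give $x_j>0$. So $q(\kappa)=q(\kappa,\kappa_0)>0$, the class $\kappa$
lies in the positive cone, and
\begin{equation}\label{E7}
q(\kappa,D)=0\text{ for }D\subset N,\qquad
q(\kappa,D)>0\text{ for }D\not\subset N.
\end{equation}

\begin{lem}\label{LEM5}
For every $m\ge0$, the class $\alpha_m=(\phi^m)^*\kappa$ satisfies
\begin{equation}\label{E8}
q(\alpha_m)=|\lambda|^{2m}q(\kappa)
\end{equation}
and is nef on some hyperk\"ahler manifold bimeromorphic to $X$.
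\end{lem}

\begin{proof}
We treat $m=1$; the same argument applies to $\phi^m$. For $(1,1)$-classes on $Y$
put $b(x,y)=c\int_Yxy\,f^*\ssb^{n-1}$. By \eqref{E1} and \eqref{E4},
\[
b(f^*\alpha,y)=q(\alpha,f_*y),\qquad
b(\varphi^*\alpha,y)=|\lambda|^{2-2n}q(\alpha,\varphi_*y).
\]
If $E$ is $f$-exceptional, then $\varphi_*E$ is supported on $N$. So both
$f^*\alpha_1$ and $\varphi^*\kappa$ are $b$-orthogonal to $E$. Their difference is
a combination of such $E$. Therefore
\[
q(\alpha_1)=b(\varphi^*\kappa,\varphi^*\kappa)=|\lambda|^2q(\kappa),\qquad
q(\alpha_1,D)=|\lambda|^{2-2n}q(\kappa,\varphi_*f^*D)\ge0
\]
for every prime divisor $D$. The class $\alpha_1$ contains a closed positive
current, as $\kappa$ does. So it lies in the positive cone.

By \cite[Prop.~4.2]{H2}, it follows that $\alpha_1$ lies in the closure of the
union of the K\"ahler cones of the hyperk\"ahler models of $X$. If $b_2\ge5$,
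these cones are chambers of an arrangement of hyperplanes orthogonal to integral
classes of bounded negative square \cite{AV1,AV2}. Such an arrangement is locally
finite in the positive cone, so $\alpha_1$ lies in the closure of one of the
cones.

If $b_2\le4$, then $\dim\NS(X)\le1$, so $N$ spans $\NS(X)$. Hence $\kappa$ and
$\alpha_1$ lie in $T_\BR$ and have degree zero on all curves. A class in the
positive cone with nonnegative degree on all rational curves is nef
\cite[Prop.~3.2]{H2}.
\end{proof}

Replacing $X$ by a bimeromorphic model, we assume from now on that $\kappa$ is
nef.

\subsection{Flatness}\label{SS42}

Let $\alpha$ be a nef class with $q(\alpha)>0$ on a hyperk\"ahler manifold $X'$
bimeromorphic to $X$. Let $\Null(\alpha)$ be the union of the subvarieties $V$ of
positive dimension with $\int_V\alpha^{\dim V}=0$. We use two theorems.
\begin{itemize}
\item $\Null(\alpha)$ is a proper closed analytic subset. As K\"ahler classes tend
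to $\alpha$, their Ricci-flat metrics converge in $C^\infty_{\mathrm{loc}}$ to a
Ricci-flat K\"ahler metric $\omega_\alpha$ on $X'\setminus\Null(\alpha)$
\cite[Thms.~1.1 and 1.6]{CT}.
\item There is only one closed positive current in the class $\alpha$ whose
non-pluripolar Monge--Amp\`ere measure is the multiple of $\ssb^n$ of total mass
$\int\alpha^{2n}$ \cite[Thm.~A]{BEGZ}.
\end{itemize}
A weak limit of the Ricci-flat metrics has this property. So the current in
question, which we call $S_\alpha$, extends $\omega_\alpha$. For a Ricci-flat
K\"ahler metric $\omega$ on $X'$, the integral of $|\Rm(\omega)|^2\omega^{2n}$ is
a universal multiple of $\int c_2(X')[\omega]^{2n-2}$. By Fatou's lemma and
\eqref{E2},
\begin{equation}\label{E9}
\int_{X'\setminus\Null(\alpha)}|\Rm(\omega_\alpha)|^2\,\omega_\alpha^{2n}
\le K\,q(\alpha)^{n-1},
\end{equation}
where $K$ depends neither on $X'$ nor on $\alpha$.

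We put $Z=\Null(\kappa)$, $U=X\setminus Z$ and $\omega=\omega_\kappa$. By
\eqref{E2} and \eqref{E7}, $\int_D\kappa^{2n-1}$ is zero for $D\subset N$ and
positive for every other prime divisor $D$. In the second case $D\not\subset Z$,
since the null locus of $\kappa$ on a resolution of $D$ is a proper subset
\cite[Thm.~1.1]{CT}. So $N$ is the divisorial part of $Z$.

\begin{prop}\label{PROP2}
The metric $\omega$ on $U$ is flat.
\end{prop}

\begin{proof}
Regard $\phi^m$ as a map $X'\dashrightarrow X$, where $\alpha_m$ is nef on $X'$.
The closed positive current $(\phi^m)^*S_\kappa$ has class $\alpha_m$. On a dense
Zariski open set it is the K\"ahler metric $(\phi^m)^*\omega$, whose volume form
is a constant multiple of $\ssb^n$. Its volume is
\[
d^m\int_X\kappa^{2n}=\int_{X'}\alpha_m^{2n}
\]
by \eqref{E2}, \eqref{E4} and \eqref{E8}. By uniqueness,
$(\phi^m)^*S_\kappa=S_{\alpha_m}$. Thus $\phi^m$ restricts to a locally isometric
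covering of degree $d^m$ between dense Zariski open sets, for the metrics
$\omega_{\alpha_m}$ and $\omega$. Now \eqref{E8} and \eqref{E9} give
\[
|\lambda|^{2nm}\int_U|\Rm(\omega)|^2\,\omega^{2n}
\le K\,|\lambda|^{2(n-1)m}q(\kappa)^{n-1}.
\]
Since $|\lambda|>1$, letting $m\to\infty$ yields $\Rm(\omega)=0$.
\end{proof}

\section{The Holonomy Cover}\label{SEC5}

\subsection{Finiteness of the holonomy}\label{SS51}

Let $\theta:\pi_1(U)\to\mathrm U(2n)$ be the holonomy of $\omega$ and let $G$ be
its image. It is a finitely generated linear group, so it has a torsion-free
subgroup $G'$ of finite index by Selberg's lemma. Let $U'\to U$ be the finite
cover defined by $\theta^{-1}(G')$. By the Grauert--Remmert theorem and
resolution of singularities, it extends to a holomorphic map $p:W\to X$, where
$W$ is a compact K\"ahler manifold and $W\setminus U'=p^{-1}(Z)$.

\begin{lem}\label{LEM6}
For every such $G'$, the following hold.
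\begin{enumerate}
\item The restriction of $\theta$ to $\pi_1(U')$ factors through $\pi_1(W)$.
\item $W$ has Kodaira dimension zero.
\item If $L$ is a unitary flat line bundle on $W$, every parallel section of
$\Omega^1_{U'}\otimes L$ extends holomorphically to $W$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\pi_1(U)=\pi_1(X\setminus N)$. By Lemma~\ref{LEM4}, $\theta$ has
quasi-unipotent monodromy around each divisorial component of $Z$. By a theorem
of Kashiwara \cite[Thm.~3.1]{K}, it then has quasi-unipotent monodromy along every
holomorphic disk in $X$ that meets $Z$ only at its center. A quasi-unipotent
unitary matrix has finite order. So small loops around the components of
$W\setminus U'$ have trivial image in $G'$, which proves (1).

For a prime divisor $D\subset W$, the projection formula and \ref{SS42} give
\begin{equation}\label{E10}
\int_D(p^*\kappa)^{2n-1}\ge0,\text{ with equality if and only if }
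D\cap U'=\emptyset.
\end{equation}
The section $p^*\sigma^n$ of $K_W$ has no zero on $U'$. By \eqref{E10}, every
member of $|mK_W|$ is supported on $W\setminus U'$. This proves (2).

A parallel section $\eta$ is holomorphic and has constant norm, so
$i\eta\wedge\overline\eta$ is bounded by a constant multiple of $p^*\omega$. The
latter is the restriction of the closed positive current $p^*S_\kappa$, which has
finite mass. Hence $\eta$ is square integrable for a smooth metric on $W$, and it
extends.
\end{proof}

We recall three facts about a compact K\"ahler manifold $W$. If it has Kodaira
dimension zero, then it is special \cite[Thm.~5.1]{Ca2}, and therefore
\begin{itemize}
\item[(i)] every complex linear representation of $\pi_1(W)$ has virtually abelian
image (\cite[Thm.~7.8]{Ca2}; see also \cite{CCE});
\item[(ii)] its Albanese map is surjective with connected fibers
\cite[Prop.~5.3]{Ca2}.
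\end{itemize}
The third is due to Beauville, Simpson and Campana; see \cite{Dz}.
\begin{itemize}
\item[(iii)] If a character $\chi$ of infinite order has $H^1(W,\chi)\ne0$, then
$W$ fibers over a hyperbolic orbifold curve, and $\pi_1(W)$ surjects onto the
orbifold fundamental group of that curve.
\end{itemize}

\begin{prop}\label{PROP3}
The group $G$ is finite.
\end{prop}

\begin{proof}
By Lemma~\ref{LEM6} and (i), $G$ is virtually abelian. We may thus choose $G'$ to
be abelian. Then $\Omega^1_{U'}$ is an orthogonal sum of flat line bundles
$L_k$, which extend to unitary flat line bundles on $W$ by Lemma~\ref{LEM6}(1).
By Lemma~\ref{LEM6}(3), $H^0(\Omega_W^1\otimes L_k^{-1})\ne0$. By Hodge theory,
the character $\chi_k$ of $L_k^{-1}$ has $H^1(W,\chi_k)\ne0$. The fundamental
group of a hyperbolic orbifold curve is linear and not virtually abelian. So
$\chi_k$ has finite order by (i) and (iii). Hence $G'$ is finite, and so is $G$.
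\end{proof}

\subsection{The torus}\label{SS52}

\begin{proof}[Proof of Theorem~\ref{THM1}]
Take $G'=\{1\}$. Then $U'\to U$ is Galois with group $G$, and $\Omega^1_{U'}$ has
a parallel frame. By Lemma~\ref{LEM6}(3), this frame consists of holomorphic
$1$-forms on $W$. So the Albanese map $\beta:W\to A$ is an immersion on $U'$. By
(ii), $\beta$ is bimeromorphic, and it maps $U'$ isomorphically onto
$A\setminus\beta(W\setminus U')$. The group $G$ acts bimeromorphically on $W$,
hence biholomorphically on $A$, and $X$ is bimeromorphic to $A/G$.

It remains to lift $\phi$. The set $A\setminus U'$ has codimension at least two.
Indeed, if it contained a divisor $D$, then $\beta^*D$ would miss $U'$ while the
pullback of a general translate of $D$ would not, contrary to \eqref{E10}. So we
have an exact sequence
\[
1\to\Lambda\to\pi_1(U)\to G\to1,\qquad\Lambda=\pi_1(A).
\]
Here $G$ acts faithfully on $\Lambda$, because it acts on $H^0(\Omega^1_A)$ by the
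holonomy representation or its dual.

Since $\supp\phi^*N\subset N$ and $\phi$ contracts no divisor, $\phi$ restricts
to a holomorphic map $U^\circ\to U$, where $U\setminus U^\circ$ is analytic of
codimension at least two. It induces an endomorphism $\phi_*$ of $\pi_1(U)$. The
image has finite index, as $\phi$ is a finite covering over a Zariski open set.
Thus $\phi_*\Lambda$ is an abelian subgroup of finite index. It centralizes a
subgroup of finite index in $\Lambda$, and so $\phi_*\Lambda\subset\Lambda$.
Consequently $\phi$ lifts to a holomorphic map to $A$ defined on $A$ outside
codimension two. By Hartogs' theorem the differential of this lift is constant,
so the lift is affine.

Conversely, let a finite group $G$ of order $k$ act on a torus $A$. The
translation parts of its elements form a cocycle whose class in $H^1(G,A)$ is
killed by $k$. As $A$ is divisible, we can move the origin so that all
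translation parts are $k$-torsion. Multiplication by $k+1$ then commutes with $G$
and descends to a self map of $A/G$ of degree $(k+1)^{4n}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{COR1}]
Suppose that $\phi$ exists and keep the above notation. By the minimality of $T$,
we have $p^*T\subset\beta^*H^2(A,\BQ)^G$. Put $V=H^0(\Omega_A^1)$. An invariant
holomorphic $2$-form on $A$ descends to $X$ by the trace map, so $(\wedge^2V)^G$
is spanned by the nondegenerate form $\sigma$. It follows that $V$ is either
irreducible or the sum of an irreducible representation and its dual. Hence
$\dim H^{1,1}(A)^G=\dim\End_G(V)\le4$ and
\[
b_2(X)-\rho(X)=\dim T\le6.
\]
For a $K3$ surface this reads $\rho(X)\ge16$.
\end{proof}

\end{document}
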